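\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Note}[Theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\pl{\preccurlyeq}
\def\pg{\succcurlyeq}

\begin{document}
\title[]{On the growth of the differentials of the KdV Birkhoff map on balls of Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Psi:H^m\to h^m$ be the Birkhoff map of the periodic Korteweg--de Vries equation. Huang and Kuksin posed the problem of proving polynomial bounds for the differentials of $\Psi$ and $\Psi^{-1}$. We show that no such bounds exist, and we find the true order of growth for all real $m\ge0$ and for differentials of every order. On the ball of radius $R$, the logarithm of the supremum of $\|d^j\Psi\|$ is of order $R^{2/(2m+3)}$ for $m<1/2$, of order $R^{1/2}(\log R)^{1/4}$ for $m=1/2$, and of order $R^{1/2}$ for $m>1/2$. For $\Psi^{-1}$ the order is $R^{2/3}$ for all $m$. The upper bounds follow from an explicit estimate of the complex neighbourhood in which $\Psi$ is analytic and bounded. Its proof uses a weakly nonlinear spectral map and nonlinear interpolation.
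\end{abstract}
\maketitle

\section{Introduction. Statement of the main theorem}

In this paper we determine how fast the differentials of the Birkhoff map of the periodic KdV equation grow at large potentials. The map itself and its inverse are known to grow polynomially. Huang and Kuksin \cite[\S3.4, Problem 3.7]{HK} asked for a proof that the same holds for their first and higher differentials in the Sobolev spaces of index $m\in\mathbb N$. We prove that this is false, and we replace the expected bounds by {\it two-sided} estimates, valid for all real $m\ge0$.

We first recall the definitions. Let $H^m$ be the space of real $1$-periodic functions (or distributions) with zero mean, and let $h^m$ be the space of sequences $v=(v_n)_1^\infty$, $v_n\in\R^2$, with the norms
$$
\|u\|_m^2=\sum_{n\ne0}|2\pi n|^{2m}|\hat u(n)|^2,\qquad
|v|_m^2=\sum_{n\ge1}(2\pi n)^{2m+1}|v_n|^2 .
$$
The complexifications are denoted by $H^m_\C$ and $h^m_\C$. Let $y_1,y_2$ be the solutions of $-y''+uy=\la y$ with $y_1(0)=y_2'(0)=1$ and $y_1'(0)=y_2(0)=0$. Put
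$$
\Delta(\la)=y_1(1,\la)+y_2'(1,\la),\qquad \Delta_-(\la)=y_1(1,\la)-y_2'(1,\la),
$$
\begin{equation}\label{D}
D(\la)=\Delta^2-4=\Delta_-^2+4y_2(1,\la)y_1'(1,\la).
\end{equation}
A dot denotes the derivative in $\la$. For real $u$ the zeros of $D$ are $\la_0<\la_1^-\le\la_1^+<\la_2^-\le\dots$, and $\la_0\le0$. The gap $G_k=[\la_k^-,\la_k^+]$ has length $\gamma_k$ and midpoint $\tau_k$, and it contains the $k$th zero $\mu_k$ of $y_2(1,\cdot)$. One has
\begin{equation}\label{prod}
D=4(\la_0-\la)\prod_{k\ge1}\frac{(\la_k^--\la)(\la_k^+-\la)}{k^4\pi^4},\qquad
y_2(1,\la)=\prod_{k\ge1}\frac{\mu_k-\la}{k^2\pi^2}.
\end{equation}
We use the following known facts. See \cite[Chapter III, Appendix D]{KP}, and see \cite{KMT,KSeT} and \cite[Theorem 3.2]{HK} for non-integer $m$.

\medskip
{\bf Proposition.} {\it For real $u\in H^0$ there are entire functions
\begin{equation}\label{psi}
\psi_n(\la)=\frac2{\pi n}\prod_{k\ne n}\frac{\sigma_k^n-\la}{k^2\pi^2},\qquad \sigma_k^n\in G_k,
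\end{equation}
such that the integral of $\psi_n\,d\la/\sqrt D$ around $G_k$ equals $\pm2\pi\delta_{nk}$. Put
\begin{equation}\label{It}
I_n=\frac2\pi\int_{G_n}\operatorname{arcosh}\frac{|\Delta|}2\,d\la,\qquad
\theta_n=\sum_{k\ge1}\int_{\la_k^-}^{\mu_k}\frac{\psi_n\,d\la}{\sqrt D}\pmod{2\pi},
\end{equation}
where the root on $G_k$ has the sign of $\Delta_-(\mu_k)$. Put $v_n=\sqrt{2I_n}(\cos\theta_n,\sin\theta_n)$, with $v_n=0$ if $\gamma_n=0$. Then the Birkhoff map $\Psi(u)=(v_n)_1^\infty$ is a real analytic diffeomorphism of $H^m$ onto $h^m$ for every $m\ge0$. Moreover, $|\Psi(u)|_0=\|u\|_0$, and $\Psi$ is symplectic:}
\begin{equation}\label{symp}
\Big|\int_0^1(\partial_x^{-1}h)\,\tilde h\,dx\Big|=\Big|\sum_{n\ge1}dv_n(u)h\wedge dv_n(u)\tilde h\Big|,\qquad h,\tilde h\in H^0 .
\end{equation}

Other conventions for the angles change each $v_n$ by a fixed orthogonal transformation and do not affect what follows. Below, $\|d^j\Psi(u)\|$ is the norm of a $j$-linear map from $H^m$ to $h^m$, and $\|d^j\Psi^{-1}(v)\|$ is defined in the same way. Set
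$$
\Lambda_m(R)=\begin{cases}R^{2/(2m+3)},&0\le m<1/2,\\ R^{1/2}(\log R)^{1/4},&m=1/2,\\ R^{1/2},&m>1/2.\end{cases}
$$

{\bf Main Theorem.} {\it Let $m\ge0$ be real and let $j\ge1$ be an integer. There are positive constants $c$, $C$, $R_0$, depending only on $m$ and $j$, such that for $R\ge R_0$}
\begin{gather}
e^{c\Lambda_m(R)}\le\sup_{\|u\|_m\le R}\|d^j\Psi(u)\|\le e^{C\Lambda_m(R)},\label{M1}\\
e^{cR^{2/3}}\le\sup_{|v|_m\le R}\|d^j\Psi^{-1}(v)\|\le e^{CR^{2/3}}.\label{M2}
\end{gather}

The upper bounds come from a pointwise statement, which shows that the exponential growth is governed by the bottom of the spectrum. Put
$$
\varkappa(u)=\sqrt{-\la_0(u)},\qquad E_m(u)=(2+\|u\|_m)\,e^{\varkappa(u)}.
$$
\begin{Theorem}\label{point}
Let $m\ge0$, $u\in H^m$ and $E=E_m(u)$. There is $C=C(m)$ such that $\Psi$ extends analytically to the ball of radius $E^{-C}$ about $u$ in $H^m_\C$ and is bounded there by $E^C$. The same holds for $\Psi^{-1}$ in the ball of radius $E^{-C}$ about $\Psi(u)$ in $h^m_\C$.
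\end{Theorem}

Polynomial estimates for the {\it values} of $\Psi$ and $\Psi^{-1}$ at integer $m$ are due to Korotyaev \cite{Ko} and Molnar \cite{Mo}. The map $\Psi-d\Psi(0)$ gains one derivative. This was proved by Kuksin and Perelman \cite{KuP} for a Birkhoff map near the origin, and globally by Kappeler, Schaad and Topalov \cite{KST}. In \cite{KP,KMT} the size of the complex neighbourhoods is not specified. We know of no earlier lower bounds for the differentials at large potentials, and of no explicit upper bounds.

Our method comes from the work of Savchuk and Shkalikov \cite{SS}. They write a sequence of spectral data as a Fourier transform plus a smoother remainder and estimate the remainder uniformly on balls. They then use analyticity to estimate derivatives and nonlinear interpolation to reach fractional indices. In \S2 we do this for a map $F$ suited to the periodic problem, with polynomial constants. In \S3 we show that $v_n=n^{-1/2}Q_nF_n$, where the $2\times2$ matrices $Q_n$ are analytic and are controlled by a power of $E_0(u)$. This step is a quantitative form of the construction in \cite{KP}. The weak nonlinearity of $F$ then allows us to invert $d\Psi$ with an explicit bound (\S4). The lower bounds (\S5) reflect the familiar sensitivity of a symmetric double well to asymmetric perturbations, cf.\ \cite{Ha}.

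We do not consider $m<0$, and we do not determine the best constants $c$ and $C$.

\section{The case of large indices}

Let $R\ge2$, $u\in H^0_\C$, $\|u\|_0\le R$, $\la=s^2$ and $|s|\ge R$. Let $M(x)$ be the fundamental matrix in the variables $(y,y'/s)$. Successive approximations give, with absolute constants,
\begin{equation}\label{volt}
M(x)=\begin{pmatrix}\cos sx&\sin sx\\-\sin sx&\cos sx\end{pmatrix}+O\Big(\frac{Re^{|\Im s|}}{|s|}\Big),\quad
\Delta=2\cos s+O\Big(\frac{R^2e^{|\Im s|}}{|s|^2}\Big)
\end{equation}
for $0\le x\le1$. The term of $\Delta$ linear in $u$ vanishes because $u$ has zero mean. By Rouch\'e's theorem, for $n>CR$ the function $y_2(1,\cdot)$ has exactly one zero $\mu_n$ with $|\sqrt{\mu_n}-n\pi|<\pi/4$. This zero is analytic in $u$, and $\sqrt{\mu_n}=n\pi+O(R/n)$. For real $u$ the usual count of zeros shows that it is the $n$th zero, and also that $\la_n^\pm=n^2\pi^2+O(R)$.

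Define
$$
F_n(u)=(-1)^n\big(2n^2\pi^2\dot\Delta(\mu_n),\,-n\pi\Delta_-(\mu_n)\big),\qquad U_nu=(C_n,S_n),
$$
where $C_n=\int_0^1u\cos2\pi nx\,dx$ and $S_n=\int_0^1u\sin2\pi nx\,dx$. For sequences in $\C^2$ we write $\|x\|_{(t)}^2=\sum n^{2t}|x_n|^2$.

\begin{Theorem}\label{weak}
Let $m\ge0$ and $R\ge2$. There is $C=C(m)$ such that the map $\Phi(u)=(F_n(u)-U_nu)_{n>R^C}$ is analytic in the ball $\|u\|_m<R$ of $H^m_\C$, and $\|\Phi(u)\|_{(m+1/4)}\le R^C$ in this ball.
\end{Theorem}

\begin{proof}
{\it Integer $m$.} Here the constants in $O(\cdot)$ are at most $R^C$, and $n$ exceeds a sufficiently large power of $R$. It suffices to prove
\begin{equation}\label{Fn}
F_n(u)=U_nu+O(n^{-m-1}).
\end{equation}
We use approximate solutions of the kind employed by Marchenko \cite[Chapter 1]{Ma}. Put
$$
\sigma_1=u,\qquad \sigma_{l+1}=-\sigma_l'-\sum_{i=1}^{l-1}\sigma_i\sigma_{l-i},\qquad c_0=\int_0^1\sigma_{m+1}\,dx,\qquad g=c_0-\sigma_{m+1}.
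$$
The functions $\sigma_1,\dots,\sigma_m$ and $\sigma_{m+1}-(-1)^mu^{(m)}$ are periodic and have norm $O(1)$ in $W_2^1$. Hence $\hat g(0)=0$ and
$$
\hat g(\mp n)=-(\pm2\pi in)^m\hat u(\mp n)+O(1/n).
$$
Let $s=\sqrt{\mu_n}$ and
$$
z_\pm(x)=\exp\Big(\pm isx+\int_0^x\Big[\sum_{l=1}^m\frac{\sigma_l}{(\pm2is)^l}+\frac{c_0}{(\pm2is)^{m+1}}\Big]dt\Big).
$$
By the recursion, $z_\pm''+(s^2-u)z_\pm=\rho_\pm z_\pm$, where $\rho_\pm=(\pm2is)^{-m}g+O(n^{-m-1})$. The vectors $Z_\pm=(z_\pm,z_\pm'/s)$ satisfy $Z_\pm(1)=z_\pm(1)Z_\pm(0)$ and $Z_\pm(0)=(1,t_\pm)$, with $t_\pm=\pm i+O(n^{-2})$.

Variation of constants gives $Z_\pm(1)=M(1)(Z_\pm(0)+J_\pm)$, where
$$
J_\pm=\frac1s\int_0^1\rho_\pm z_\pm M(x)^{-1}\binom01dx=-\frac{\hat u(\mp n)}{2n\pi}\binom{\pm i}1+O(n^{-m-2}).
$$
To obtain the last equality we used \eqref{volt}, the relation $z_\pm=e^{\pm in\pi x}+O(1/n)$, and $\hat g(0)=0$. In particular, $J_\pm=O(n^{-m-1})$.

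Since $y_2(1,\mu_n)=0$, we have $(-1)^nM(1)=\left(\begin{smallmatrix}a&0\\b&d\end{smallmatrix}\right)$, and this matrix differs from the identity by $O(1/n)$. Thus
$$
\begin{pmatrix}a&0\\b&d\end{pmatrix}\binom1{t_\pm}=(-1)^nz_\pm(1)\binom1{t_\pm}-J_\pm+O(n^{-m-2}).
$$
Subtract $t_\pm$ times the first row from the second. We get
$$
b+(d-a)t_\pm=\frac{C_n\pm iS_n}{n\pi}+O(n^{-m-2}).
$$
Consequently $n\pi(d-a)=S_n+O(n^{-m-1})$, which is the second component of \eqref{Fn}. Also, $y_1'(1,\mu_n)=(-1)^nC_n+O(n^{-m-1})$.

Differentiating \eqref{D} at $\mu_n$ gives $\Delta\dot\Delta=\Delta_-\dot\Delta_-+2\dot y_2y_1'$. By \eqref{volt} and Cauchy's estimate in the disc $|\la-\mu_n|\le n$, at the point $\mu_n$ we have
$$
\Delta=2(-1)^n+O(1/n),\qquad \dot\Delta_-=O(n^{-2}),\qquad \dot y_2=\frac{(-1)^n}{2n^2\pi^2}+O(n^{-3}).
$$
Since $\Delta_-(\mu_n)=O(n^{-m-1})$, the first component of \eqref{Fn} follows. The map $\Phi$ is bounded and has analytic coordinates, so it is analytic.

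{\it Non-integer $m$.} We use the analytic form of nonlinear interpolation \cite{KT,KSST} and recall its short proof. Let $l<m<l+1$ with $l$ an integer, and take the larger of the constants $C$ found for $l$ and $l+1$. For $l\le\Re z\le l+1$ define $u_z$ by $\hat u_z(n)=|2\pi n|^{m-z}\hat u(n)$. Then $\|u_z\|_l\le\|u_z\|_{\Re z}=\|u\|_m<R$.

Let $x$ be a finitely supported sequence with $\|x\|_{(0)}=1$. The function $\sum n^{z+1/4}\Phi_n(u_z)\cdot x_n$ is bounded and continuous in the strip and analytic inside it. On both boundary lines it is at most $R^C$. The three lines theorem at $z=m$ completes the proof.
\end{proof}

\section{Factorization of the Birkhoff coordinates}

In this section a real potential $u\in H^0$ is fixed, $\varkappa=\varkappa(u)$ and $E=E_0(u)\ge2$. We write $a\pl b$ if $a\le E^Cb$ with an absolute constant $C$, and $a\simeq b$ if $a\pl b\pl a$.

\begin{Theorem}\label{fact}
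For each $T\ge1$ there is $\eps_T\ge(ET)^{-C}$ with the following property. On the set
$$
\mathcal U_T=\{u+h:\ h\in H^0_\C,\ \|h\|_0<T,\ \|h\|_{-1}<\eps_T\}
$$
all the $F_n$, $n\ge1$, are analytic, and there are analytic $2\times2$ matrix functions $Q_n$ such that
\begin{equation}\label{QF}
v_n=n^{-1/2}Q_nF_n\quad\text{at the real points of }\mathcal U_T.
\end{equation}
Moreover, $|F_n|\pl n$ and $\|Q_n\|\pl1$ on $\mathcal U_T$, and $\|Q_n(u)^{-1}\|\pl1$. These bounds do not depend on $T$ or $n$.
\end{Theorem}

The proof needs two lemmas. Let $\nu_k$ be the zero of $\Delta(\cdot,u)$ in $(\la_{k-1}^+,\la_k^-)$, where $\la_0^+=\la_0$. By \eqref{volt} we can fix $N=C(2+\|u\|_0+\varkappa)\pl1$ so that $|\sqrt{\nu_k}-(k-1/2)\pi|\le1/10$ for $k>N$, and $\la_k^\pm=k^2\pi^2+O(N^2)$ for all $k$. Introduce the rectangles
$$
\Omega_k=\{\nu_k<\Re\la<\nu_{k+1},\ |\Im\la|<k/N\},\qquad\Gamma_k=\partial\Omega_k .
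$$
They depend only on $u$. We have $G_k\subset\Omega_k$, and the length of $\Gamma_k$ is $\pl k$.

\begin{Lemma}\label{cont}
There is $\eps\pg1$ such that for all $k\ge1$ and all potentials $u+h$ with $h\in H^0_\C$, $\|h\|_{-1}<\eps$, the following statements hold.

{\rm(i)} $|\Delta|\pl1$ and $k|y_2(1,\cdot)|\pl1$ within distance $k/N$ of $\Omega_k$.

{\rm(ii)} On $\Gamma_k$ we have $|D|\simeq1$, $k|y_2(1,\cdot)|\simeq1$ and $|D(\cdot,u+h)/D(\cdot,u)-1|\le1/2$.

{\rm(iii)} $\Omega_k$ contains exactly two zeros $\la_k^\pm$ of $D$ and one zero $\mu_k$ of $y_2(1,\cdot)$. Their distance from $\Gamma_k$ is $\pg k$.

{\rm(iv)} For $h=0$ and all $j\ge1$ we have $\oint_{\Gamma_k}|\psi_j/\sqrt D|\,|d\la|\pl1$.
\end{Lemma}

\begin{proof}
(i) Let $r$ be the logarithmic derivative of the positive periodic ground state of $u$. Then $u=r'+r^2+\la_0$, so $\int_0^1r^2dx=\varkappa^2$. Let $H=\partial_x^{-1}h$, and suppose that $\|H\|_0=\|h\|_{-1}<1$. Following \cite{SS1}, introduce the quasi-derivative $y^{[1]}=y'-(r+H)y$. The equation with potential $u+h$ becomes
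$$
y'=(r+H)y+y^{[1]},\qquad (y^{[1]})'=-(r+H)y^{[1]}-(\la-\la_0+2rH+H^2)y .
$$
In the region considered, $|\Im\sqrt{\la-\la_0}|\le C$ and $\sigma:=\max(1,|\la-\la_0|^{1/2})\simeq k$. In the variables $(y,y^{[1]}/\sigma)$, the system with $r=H=0$ has a bounded propagator. The remaining coefficients have $L_1$-norm at most $C(1+\varkappa)$. By Gronwall's inequality the monodromy matrix is bounded by $Ce^{C\varkappa}$. Its trace is $\Delta$, because $r+H$ is periodic, and its upper right entry is $\sigma y_2(1,\la)$. This proves (i).

By Cauchy's estimates, $|\dot\Delta|\pl1/k$ and $|\dot y_2|\pl1/k^2$ within distance $k/(2N)$ of $\Omega_k$. By the Schwarz lemma, $\Delta$ and $ky_2(1,\cdot)$ change by $\pl\|h\|_{-1}$ when $u$ is replaced by $u+h$. It is therefore enough to prove the lower bounds in (ii) for $h=0$. The rest of (ii) then follows, and so does (iii), by Rouch\'e's theorem and the bounds for the derivatives.

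(ii) Let $h=0$. By \eqref{prod}, $|D(x+iy)|$ increases with $|y|$. Hence $|D|\ge4$ on the vertical sides of $\Gamma_k$.

For the horizontal sides, let $L(\la)$ be the logarithm of the modulus of the larger Floquet multiplier. It is positive and harmonic for $\Im\la>0$, so $L(x+iy)/y$ does not increase with $y$. Also $|D|\ge4L^2$. Take $x\in[\nu_k,\nu_{k+1}]$ and $Y=C'N^2k$, with a large absolute constant $C'$. Then $\Im\sqrt{x+iY}\ge3$, and \eqref{volt} gives $L(x+iY)\ge1$. Hence $L(x+ik/N)\ge k/(NY)\pg1$. By symmetry, $|D|\pg1$ on all of $\Gamma_k$.

It follows that the distance $d$ from a point $\la\in\Gamma_k$ to the set $G=\bigcup G_l$ is $\pg k$. It also follows that $|\la-\la_0|\simeq k^2$.

Let $\Theta$ be a product, over any set of indices $l$, of factors
$$
\frac{(\zeta_l-\la)^2}{(\la_l^--\la)(\la_l^+-\la)},\qquad \zeta_l\in G_l.
$$
Writing differences of logarithms as integrals, we get $|\log|\Theta||\le\int_Gdt/|t-\la|$. Put $X=N^4k$. The part $|t-\la|\le X$ of this integral is at most $C+C\log_+(X/d)\le C\log E$. The number of gaps within distance $x$ of $\la$ is $O(N+\sqrt x)$, and each has length $O(N^2)$. So the remaining part is $O(N^2X^{-1/2})=O(1)$. Thus
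\begin{equation}\label{Theta}
|\Theta|\simeq1\quad\text{on }\Gamma_k .
\end{equation}
By \eqref{prod}, $4(\la_0-\la)y_2(1,\la)^2/D$ is such a product. This proves (ii).

(iv) By \eqref{prod} and \eqref{psi},
$$
\frac{\psi_j^2}D=\frac{\pi^2j^2\,\Theta}{(\la_0-\la)(\la_j^--\la)(\la_j^+-\la)} .
$$
On $\Gamma_k$ we have $|\la-\la_j^\pm|\pg j$. Indeed, this follows from $d\pg k$ if $j\le CNk$, and from the asymptotics of $\la_j^\pm$ otherwise. Hence $|\psi_j/\sqrt D|\pl1/k$ by \eqref{Theta}.
\end{proof}

For the potentials of Lemma \ref{cont}, put
$$
P_k(\la)=(\la-\la_k^-)(\la_k^+-\la)=\gamma_k^2/4-(\la-\tau_k)^2.
$$
The quantities $\tau_k$, $\gamma_k^2$ and $\mu_k$ are analytic in $h$. Let $w_k$ be the branch of $\sqrt{P_k}$ outside the segment $[\la_k^-,\la_k^+]$ with $\oint_{\Gamma_k}d\la/w_k=2\pi$.

The function $D/P_k$ has no zeros in $\overline\Omega_k$. It therefore has a square root $\chi_k$ that is analytic in $\la$ and $h$. We fix the sign by requiring $\oint_{\Gamma_k}\psi_k\,d\la/(\chi_kw_k)=2\pi$ at $h=0$. By continuity this equality then holds for all real $u+h$. Lemma \ref{cont}, the maximum principle and Cauchy's estimate give
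\begin{equation}\label{chi}
|w_k|\simeq k\ \text{ on }\Gamma_k,\qquad|\chi_k|\simeq1/k\ \text{ in }\overline\Omega_k,\qquad|\dot\chi_k(\mu_k)|\pl1/k^2 .
\end{equation}
Put $a_k=\Delta_-(\mu_k)$. Since $a_k^2=D(\mu_k)$, we have $|a_k|\pl1$, and hence $|F_k|\pl k$. For large $k$, the present $\mu_k$ is the zero defined in \S2, by continuity along the segment from $u$ to $u+h$.

\begin{Lemma}\label{diff}
One can choose $\eps_T\ge(ET)^{-C}$ so that the following holds on $\mathcal U_T$. The series $\sum|a_k|$ converges uniformly and its sum is $\pl1$. There are entire functions $\tilde\psi_n$, analytic in the potential, such that
\begin{equation}\label{per}
\frac1{2\pi}\oint_{\Gamma_k}\frac{\tilde\psi_n\,d\la}{\chi_kw_k}=\delta_{nk},\qquad
\oint_{\Gamma_k}\Big|\frac{\tilde\psi_n}{\chi_kw_k}\Big|\,|d\la|\pl1 .
\end{equation}
For real potentials, $\tilde\psi_n=\psi_n$.
\end{Lemma}

\begin{proof}
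Let $e_k=\max_{\Gamma_k}|\Delta(\cdot,u+h)-\Delta(\cdot,u)|$. By the Schwarz lemma,
$$
e_k+|a_k(u+h)-a_k(u)|\pl\|h\|_{-1}.
$$
By \eqref{volt} and Theorem \ref{weak} with $m=0$, for $\|h\|_0<T$ and $K\ge(ET)^C$,
$$
\sum_{k>K}\big(e_k+|a_k(u+h)|\big)\le(ET)^CK^{-1/2}.
$$
Taking $h=0$ and $T=1$ shows that $\sum|a_k(u)|\pl1$. Now choose first $K$ and then $1/\eps_T$ as large powers of $ET$. We can thus make $\sum(e_k+|a_k(u+h)-a_k(u)|)$ smaller than any prescribed negative power of $E$. This proves the first assertion.

Let $\psi_j^0$ be the functions \eqref{psi} of the potential $u$. For the potential $u+h$ put
$$
\Pi_{kj}=\frac1{2\pi}\oint_{\Gamma_k}\frac{\psi_j^0\,d\la}{\chi_kw_k}.
$$
By parts (ii) and (iv) of Lemma \ref{cont}, $|\Pi_{kj}-\delta_{kj}|\pl e_k$. So we may assume that $\|\Pi-I\|\le1/2$ as an operator on $\ell_1$. Let $(c_j)$ be the $n$th column of $\Pi^{-1}$, and put $\tilde\psi_n=\sum c_j\psi_j^0$. Then $\sum|c_j|\le2$, and \eqref{per} follows.

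To see that $\tilde\psi_n$ is entire and to identify it, consider the circles $|\la|=(K+1/2)^2\pi^2$ with $K\to\infty$. On them, any product $\prod(\zeta_k-\la)/(k\pi)^2$ with $\zeta_k=k^2\pi^2+O(1)$ equals $(1+o(1))S(\la)$, where $S=\sin\sqrt\la/\sqrt\la$. This is uniform when the bound $O(1)$ is fixed; see \cite[Appendix E]{PT}. Hence $\psi_j^0/S=O(j/|\la-j^2\pi^2|)$ on these circles. This quantity is bounded uniformly in $j$ and tends to zero for each $j$. So $\tilde\psi_n$ is entire and is $o(|S|)$ on the circles.

Let $u+h$ be real. The function $\varphi=\tilde\psi_n-\psi_n$ is real on $\R$ and all its periods vanish. It therefore has a zero $\zeta_k$ in every gap $G_k$, open or closed. The quotient of $\varphi$ by $\prod(\zeta_k-\la)/(k\pi)^2$ is entire and tends to zero on the circles. Thus $\varphi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fact}]
We first express the abelian integrals through integrals over the fixed contours. We omit the index $k$ of $\chi_k$, $w_k$ and $P_k$. Let $\varphi$ be entire, with $\oint_{\Gamma_k}|\varphi/(\chi w)|\,|d\la|\pl1$. Put $c=(2\pi)^{-1}\oint_{\Gamma_k}\varphi\,d\la/(\chi w)$. Let $A$ be the primitive of $(\varphi/\chi-c)/w$ along $\Gamma_k$, normalized by $\oint_{\Gamma_k}A\,d\la/w=0$. Define
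$$
g_k[\varphi](\la)=\frac1{2\pi i}\oint_{\Gamma_k}\frac{A(\zeta)\,d\zeta}{w(\zeta)(\zeta-\la)},\qquad\la\in\Omega_k .
$$
If $\varphi$ depends analytically on the potential, then so does $g_k[\varphi]$. By \eqref{chi} we have $|A|\pl1$. Hence $|g_k[\varphi]|\pl1/k$ at $\mu_k$ and on the segment $[\la_k^-,\la_k^+]$, since $\Omega_k$ is convex.

For a real potential, $g=g_k[\varphi]$ satisfies
\begin{equation}\label{ode}
\varphi/\chi=c+\dot gP+g\dot P/2 .
\end{equation}
Indeed, the function $B=\int_{\la_k^-}^\la(\varphi/\chi-c)\,d\la/w$ is single-valued in $\overline\Omega_k\setminus G_k$. It vanishes at $\la_k^\pm$ and takes opposite values on the two sides of an open gap. If the gap is closed, $B$ is analytic. In both cases $B/w$ is analytic in $\Omega_k$. So $A=B$ on $\Gamma_k$ and $g=B/w$, which gives \eqref{ode}.

{\it The angles.} Put
$$
\beta_n=\sum_{k\ge1}g_k[\tilde\psi_n](\mu_k)\,\frac{a_k}{\chi_k(\mu_k)} .
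$$
By Lemma \ref{diff}, $\beta_n$ is analytic on $\mathcal U_T$ and $|\beta_n|\pl1$. For a real potential, let $w_*=\pm\sqrt{P_k}$ on $G_k$, with the sign for which $\chi_kw_*=a_k$ at $\mu_k$. By \eqref{ode}, the $k$th integrand in the formula for $\theta_n$ is
$$
\frac{\delta_{nk}}{w_*}+\frac d{d\la}\big(g_k[\psi_n]w_*\big).
$$
So for $\gamma_n\ne0$ we have $\theta_n=\beta_n+\eta$, where $\eta=\int_{\la_n^-}^{\mu_n}d\la/w_*$. The substitution $\la=\tau_n-(\gamma_n/2)\cos t$ gives
\begin{equation}\label{eta}
\frac{\gamma_n}2(\cos\eta,\sin\eta)=\Big(\tau_n-\mu_n,\ \frac{a_n}{\chi_n(\mu_n)}\Big).
\end{equation}

{\it The actions.} Let $g=g_n[\dot\Delta]$. For a real potential the corresponding constant $c$ is zero. Near $G_n$ we then have
$$
g=(-1)^n\chi_n\,\frac{\operatorname{arsinh}(\sqrt D/2)}{\sqrt D}.
$$
Indeed, both sides are analytic solutions of \eqref{ode}, and the solution $P^{-1/2}$ of the homogeneous equation is singular. In particular, $g$ has constant sign on $G_n$, and $|g|\pg1/n$ there. Define
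$$
X_n=\pm\frac{4n}\pi\int_{-1}^1g(\tau_n+t\gamma_n/2)\sqrt{1-t^2}\,dt,
$$
with the sign for which $X_n(u)>0$. The integral is even in $\gamma_n$, so $X_n$ is analytic on $\mathcal U_T$. We have $|X_n|\pl1$ and $X_n(u)\pg1$. For real potentials, \eqref{It} gives $8nI_n=\gamma_n^2X_n$.

Carry out the construction with $TE^{C_1}$ in place of $T$, and contract the resulting set towards $u$ by the factor $E^{-C_1}$. The contracted set is again of the form $\mathcal U_T$. If the absolute constant $C_1$ is large, the Schwarz lemma shows that on this set
$$
|\Im\beta_n|\le1,\qquad |X_n-X_n(u)|\le X_n(u)/2 .
$$
So $\sqrt{X_n}$ and the matrix $\mathcal R(\beta_n)$ of rotation through $\beta_n$ are analytic and are $\pl1$.

{\it The factorization.} Differentiating $D=\chi_n^2P_n$ at $\mu_n$ gives
$$
\tau_n-\mu_n=(\Delta\dot\Delta-a_n^2\dot\chi_n/\chi_n)/\chi_n^2.
$$
Hence the right-hand side of \eqref{eta} equals $V_nF_n$, where
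$$
V_n=(-1)^n\begin{pmatrix}\Delta/(2n^2\pi^2\chi_n^2)&a_n\dot\chi_n/(n\pi\chi_n^3)\\0&-1/(n\pi\chi_n)\end{pmatrix}\bigg|_{\la=\mu_n}.
$$
By \eqref{chi}, $\|V_n\|\pl1$. At $u$ we have $|\Delta(\mu_n)|\ge2$, so $\|V_n(u)^{-1}\|\pl1$. Put $Q_n=\sqrt{X_n}\,\mathcal R(\beta_n)V_n$. Then \eqref{QF} holds if $\gamma_n\ne0$. If $\gamma_n=0$, both sides of \eqref{QF} vanish.
\end{proof}

\section{Analytic continuation of $\Psi$ and $\Psi^{-1}$}

We now prove Theorem \ref{point}. In this section $a\pl b$ means $a\le E_m(u)^Cb$ with $C=C(m)$.

Apply Theorem \ref{fact} with $T=1$ and Theorem \ref{weak} with $R=2+\|u\|_m$. On the complex ball $\|h\|_m<\eps_1$ we obtain $\|F(u+h)\|_{(m)}\pl1$. Here we use Theorem \ref{weak} for $n>R^C$ and the bound $|F_n|\pl n$ for the other indices. Therefore \eqref{QF} defines an analytic extension of $\Psi$ to this ball, with $|\Psi|_m\pl1$. This is the first assertion of Theorem \ref{point}. By Cauchy's estimate it gives $\|d\Psi(u)\|\pl1$, for the index $m$ and also for the index $0$.

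\begin{Lemma}\label{inv}
For all $h\in H^m$ we have $\|h\|_m\pl|d\Psi(u)h|_m$.
\end{Lemma}

\begin{proof}
Take $\tilde h=\partial_x^{-1}h$ in \eqref{symp}. We get $\|h\|_{-1}^2\le|d\Psi(u)h|_{-1}|d\Psi(u)\tilde h|_0$. Since $\|\tilde h\|_0=\|h\|_{-1}$, this gives
\begin{equation}\label{low}
\|h\|_{-1}\pl|d\Psi(u)h|_m .
\end{equation}
Cauchy's estimate on $\mathcal U_T$ gives $\|dQ_n(u)h\|\pl T^{-1}\|h\|_0+\eps_T^{-1}\|h\|_{-1}$. Differentiate \eqref{QF} at $u$, and use the bounds for $Q_n(u)^{-1}$ and $F(u)$. We obtain, uniformly in $T$,
\begin{equation}\label{dF}
\|dF(u)h\|_{(m)}\pl|d\Psi(u)h|_m+T^{-1}\|h\|_m+\eps_T^{-1}\|h\|_{-1}.
\end{equation}
Next, Theorem \ref{weak} and Cauchy's estimate give $\|d\Phi(u)h\|_{(m+1/4)}\pl\|h\|_m$. For $n>K\ge R^C$ write $U_nh=dF_n(u)h-d\Phi_n(u)h$. Then
$$
\|h\|_m\pl K^{m+1}\|h\|_{-1}+\|dF(u)h\|_{(m)}+K^{-1/4}\|h\|_m .
$$
Insert \eqref{dF}, and take $K$ and $T$ to be large powers of $E_m(u)$. The terms containing $\|h\|_m$ on the right are then absorbed by the left-hand side, and $\eps_T^{-1}\pl1$. It remains to use \eqref{low}.
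\end{proof}

The operator $d\Psi(u)$ is onto, so $\mathcal L=\|d\Psi(u)^{-1}\|\pl1$. By Cauchy's estimate for the second differential, there is $\rho\pg1$ such that $\|d\Psi(u+h)-d\Psi(u)\|\le1/(2\mathcal L)$ for complex $h$ with $\|h\|_m\le\rho\le1$. If $|v-\Psi(u)|_m<\rho/(2\mathcal L)$, the map
$$
h\mapsto h-d\Psi(u)^{-1}(\Psi(u+h)-v)
$$
is a contraction of this ball. Its fixed point is analytic in $v$ and is real for real $v$. This gives the required extension of $\Psi^{-1}$. Theorem \ref{point} is proved.

\section{The case of potentials of period $1/2$}

Let $u$ be real and have period $1/2$. Then $\Delta=\Delta_{1/2}^2-2$, where $\Delta_{1/2}$ is the discriminant for the half period. So the first gap is closed. Denote it by $\{\tau\}$. The number $\tau$ is the lowest antiperiodic eigenvalue, and the test function $e^{i\pi x}$ shows that $\tau\le\pi^2$.

\begin{Theorem}\label{well}
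Let $u\in H^0$ be smooth and have period $1/2$. Suppose that $u-\tau\ge a^2\ge1$ on an interval of length $1/8$. Then there are $h\in H^m$ with $\|h\|_m=1$, and a sequence $e=(e_1,0,0,\dots)$ with $|e_1|=1$, such that
$$
\min\big(|dv_1(u)h|,\ \|d\Psi^{-1}(\Psi(u))e\|_0\big)\ge(2+\|u\|_0)^{-C}e^{ca}.
$$
Here $c>0$ is absolute and $C=C(m)$.
\end{Theorem}

\begin{proof}
Since $\Delta_{1/2}(\tau)=0$, there is a solution $f$ of $-f''+uf=\tau f$ with $f(x+1/2)=if(x)$ and $\int_0^1|f|^2dx=1$. Its square is $1$-periodic and has zero mean. Put $W=|f\bar f'-f'\bar f|$, which is a positive constant. We claim that
\begin{equation}\label{dv}
|dv_1(u)h|^2=\frac2W\Big|\int_0^1hf^2dx\Big|^2,\qquad h\in H^0 .
\end{equation}

It suffices to consider bounded $h$. Let $\mathcal M$ be the monodromy matrix of the potential $u+th$ at the point $\la$, in the basis $f,\bar f$. It equals $-I$ at $t=0$, $\la=\tau$. With $V=th-(\la-\tau)$, variation of constants gives
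$$
\mathcal M+I=-\frac1{f\bar f'-f'\bar f}\int_0^1V\begin{pmatrix}-|f|^2&-\bar f^2\\f^2&|f|^2\end{pmatrix}dx+O(t^2+|\la-\tau|^2).
$$
Since $\Delta+2=\det(\mathcal M+I)$, we find
$$
-\Delta-2=\frac1{W^2}\Big[t^2\Big|\int hf^2\Big|^2-\Big(\la-\tau-t\int h|f|^2\Big)^2\Big]+O(|t|^3+|\la-\tau|^3).
$$
The first gap of $u+th$ lies within $O(t)$ of $\tau$. Also $\operatorname{arcosh}(1+x/2)\sim\sqrt x$ as $x\to0$. Hence \eqref{It} gives
$$
I_1(u+th)=t^2W^{-1}\Big|\int hf^2\Big|^2+o(t^2).
$$
As $|v_1|^2=2I_1$ and $v_1(u)=0$, this proves \eqref{dv}.

Next we estimate $W$. We have $\|f\|_\infty^2\le1+2\|f'\|_{L_2}$ and $\|f'\|_{L_2}^2=\tau-\int u|f|^2$. So $\|f\|_\infty+\|f'\|_{L_2}\le C(2+\|u\|_0)$. On the given interval the function $p=|f|^2$ satisfies
$$
p''\ge2|f'|^2+2a^2|f|^2\ge\max(2a^2p,\,2aW).
$$
The bound $p''\ge2a^2p$ and the maximum principle give $p\le2\|p\|_\infty e^{-c'a}$ on the middle half of the interval. The bound $p''\ge2W$, together with $p\ge0$, shows that $W$ is at most a constant times the maximum of $p$ on this middle half. Thus
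$$
W\le C(2+\|u\|_0)^2e^{-c'a}.
$$

Finally, $1\le\|f^2\|_0\le\|f^2\|_{-m}^{1/(m+1)}\|f^2\|_1^{m/(m+1)}$. Hence $\|f^2\|_{-m}\ge(2+\|u\|_0)^{-C}$, and \eqref{dv} yields the required $h$. Choose $e_1$ orthogonal to $dv_1(u)h$, and put $Z=d\Psi^{-1}(\Psi(u))e$. By \eqref{symp},
$$
|dv_1(u)h|=\Big|\int_0^1(\partial_x^{-1}Z)h\,dx\Big|\le\|Z\|_0 .\qedhere
$$
\end{proof}

\section{Completion of the proof of the main theorem}

{\it Upper bounds.} We first show that
\begin{equation}\label{kap}
\varkappa(u)\le C\Lambda_m(R)\quad\text{for }\|u\|_m\le R .
\end{equation}
Put $\Lambda=\Lambda_m(R)$ and write $u=u_1+u_2'$, where $u_1$ contains the frequencies $|n|\le\Lambda$ and $u_2$ contains the others. By the Cauchy--Schwarz inequality, $\|u_1\|_\infty$ is at most $CR\Lambda^{1/2-m}$ for $m<1/2$, at most $CR\sqrt{\log\Lambda}$ for $m=1/2$, and at most $CR$ for $m>1/2$. In each case $\|u_1\|_\infty\le C\Lambda^2$. Similarly, $\|u_2\|_\infty\le CR\Lambda^{-1/2-m}\le C\Lambda$. For real periodic $f$, integration by parts gives
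$$
\int_0^1(f'^2+uf^2)\,dx\ge-\big(\|u_1\|_\infty+\|u_2\|_\infty^2\big)\int_0^1f^2dx .
$$
This proves \eqref{kap}. Theorem \ref{point} and Cauchy's estimates now give the upper bound in \eqref{M1}.

Let $|v|_m\le R$ and $u=\Psi^{-1}(v)$. Then $\|u\|_0\le R$, and \eqref{kap} with $m=0$ gives $E_0(u)\le e^{CR^{2/3}}$. By \eqref{QF}, $\|F(u)\|_{(m)}\le e^{CR^{2/3}}$. For $0\le t\le t'\le\min(m,t+1/4)$, Theorem \ref{weak} with index $t$ gives
$$
\|u\|_{t'}\le C\|F(u)\|_{(m)}+(2+\|u\|_t)^C .
$$
After finitely many such steps we obtain $\|u\|_m\le e^{CR^{2/3}}$. So $E_m(u)\le e^{CR^{2/3}}$, and Theorem \ref{point} gives the upper bound in \eqref{M2}.

{\it Lower bounds.} For a $C^j$ function $\phi$ on $[0,1]$ with values in a Hilbert space,
$$
\|\phi'(0)\|\le C_j\big(\max\|\phi\|+\max\|\phi^{(j)}\|\big).
$$
This follows from Taylor's formula and the equivalence of norms on polynomials of degree less than $j$. Apply it to $\phi(t)=v_1(u+th)$ and to $\phi(t)=\Psi^{-1}(\Psi(u)+te)\in H^0$, with $u,h,e$ as in Theorem \ref{well}. Since $|\Psi(\cdot)|_0=\|\cdot\|_0$, both functions are bounded by $C(1+\|u\|_0)$.

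It therefore suffices to find smooth potentials of period $1/2$ with $u-\tau\ge a^2$ on $J=[3/16,5/16]$. For \eqref{M1} we need $\|u\|_m\le R/2$ and $a\ge c\Lambda_m(R)$. For \eqref{M2} we need $|\Psi(u)|_m\le R/2$ and $a\ge cR^{2/3}$. We shall use that $\tau$ does not exceed the Rayleigh quotient of any function supported in an interval of length less than one.

For $m>1/2$ take $u=-cR\cos4\pi x$. Then $u\ge cR/\sqrt2$ on $J$, and $\tau\le\pi^2$.

For $m=1/2$ take
$$
u=-\frac{cR}{\sqrt{\log R}}\sum_{1\le l\le R}\frac{\cos4\pi lx}l .
$$
Then $\|u\|_{1/2}\le R/2$ if $c$ is small. By summation by parts, the sum is bounded on $J$ and is at least $\frac12\log R-C$ for $|x|\le R^{-1/2}$. A test function supported in the latter interval gives $\tau\le CR-c'R\sqrt{\log R}$. So we can take $a^2=c''R\sqrt{\log R}$.

For $0\le m<1/2$ fix $\varphi,f\in C_0^\infty(-1,1)$ with $\varphi\ge0$ and $\int(f'^2-\varphi f^2)\,dx<0$. Take
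$$
u=2b\int\varphi\,dt-b^2\sum_{l\in\mathbb Z}\varphi\big(b(x-l/2)\big),\qquad b=cR^{2/(2m+3)} .
$$
Then $\|u\|_m\le Cb^{m+3/2}\le R/2$, and $u\ge0$ on $J$. The test function $f(bx)$ gives $\tau\le-c'b^2$. This completes the proof of \eqref{M1}.

For \eqref{M2} we use cnoidal waves. Let $\mathsf k\in(0,1)$ be an elliptic modulus, let $\mathsf k'=\sqrt{1-\mathsf k^2}$, and let $b=4\mathbf K(\mathsf k)$. Put
$$
u=u_0-2b^2\operatorname{dn}^2(bx,\mathsf k),
$$
where the constant $u_0$ makes the mean zero. This potential has period $1/2$. The Lam\'e operator $-d^2/dt^2+2\mathsf k^2\operatorname{sn}^2(t,\mathsf k)$ has spectrum $[\mathsf k^2,1]\cup[1+\mathsf k^2,\infty)$; see \cite{MW}. Its only open gap is the first one. So only $G_2$ is open for $u$, and $\tau\le u_0-b^2$.

On $J$ we have $\operatorname{dn}^2(bx)\le\operatorname{dn}^2(\mathbf K/2)=\mathsf k'$. Hence $u-\tau\ge b^2/2$ on $J$ when $\mathsf k'\le1/4$. The mean of $\operatorname{dn}^4$ does not exceed the mean of $\operatorname{dn}^2$, which is $\mathbf E/\mathbf K\le2\pi/b$. Since only $v_2$ is nonzero,
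$$
|\Psi(u)|_m=(4\pi)^m\|u\|_0\le Cb^{3/2}.
$$
The parameter $b$ tends continuously to infinity as $\mathsf k\to1$, so we may take $b=cR^{2/3}$. The main theorem is proved.

\begin{Note}
The proof of the lower bounds uses only \eqref{symp} and the equalities $|v_n|^2=2I_n$. These bounds therefore hold for every smooth system of Birkhoff coordinates with the same actions. No other choice of the angles can restore polynomial growth.
\end{Note}

\begin{thebibliography}{99}
\bibitem{Ha} E. M. Harrell, Double wells, Comm. Math. Phys. 75 (1980).
\bibitem{HK} G. Huang, S. Kuksin, The KdV equation under periodic boundary conditions and its perturbations, Nonlinearity 27 (2014); arXiv:1309.1597 (numbering as in the arXiv version).
\bibitem{KMT} T. Kappeler, C. M\"ohr, P. Topalov, Birkhoff coordinates for KdV on phase spaces of distributions, Selecta Math. 11 (2005).
\bibitem{KP} T. Kappeler, J. P\"oschel, KdV \& KAM, Springer, 2003.
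\bibitem{KSST} T. Kappeler, A. Savchuk, A. Shkalikov, P. Topalov, Interpolation of nonlinear maps, Math. Nachr. 287 (2014).
\bibitem{KST} T. Kappeler, B. Schaad, P. Topalov, Qualitative features of periodic solutions of KdV, arXiv:1110.0455.
\bibitem{KSeT} T. Kappeler, F. Serier, P. Topalov, On the symplectic phase space of KdV, arXiv:0710.1381.
\bibitem{KT} T. Kappeler, P. Topalov, On nonlinear interpolation, arXiv:1306.5721.
\bibitem{Ko} E. Korotyaev, Estimates for the Hill operator, II, J. Differential Equations 223 (2006).
\bibitem{KuP} S. Kuksin, G. Perelman, Vey theorem in infinite dimensions and its application to KdV, Discrete Contin. Dyn. Syst. 27 (2010).
\bibitem{MW} W. Magnus, S. Winkler, Hill's Equation, Interscience, 1966.
\bibitem{Ma} V. A. Marchenko, Sturm--Liouville Operators and Applications, Birkh\"auser, 1986.
\bibitem{Mo} J.-C. Molnar, On two-sided estimates for the nonlinear Fourier transform of KdV, arXiv:1502.04550.
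\bibitem{PT} J. P\"oschel, E. Trubowitz, Inverse Spectral Theory, Academic Press, 1987.
\bibitem{SS1} A. M. Savchuk, A. A. Shkalikov, Sturm--Liouville operators with singular potentials, Math. Notes 66 (1999).
\bibitem{SS} A. M. Savchuk, A. A. Shkalikov, On the eigenvalues of the Sturm--Liouville operator with potentials from Sobolev spaces, Math. Notes 80 (2006).
\end{thebibliography}

\end{document}
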